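\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[bookmarks]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Sing}{\mathcal S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of regularity and rigidity for $2\times 2$ differential inclusions into non-elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Pi\subset\R^{2\times2}$ be a compact connected $C^2$ curve on which $|\det(A-A')|\geq c|A-A'|^4$. Lamy, Lorent and Peng proved that a gradient with values in $\Pi$ is locally Lipschitz outside a locally finite set, and they described its singularities. We give a short, self-contained proof of their theorem. It uses no entropies, commutator estimates or unique continuation, and it does not rely on the classification of zero-energy states of Aviles-Giga functionals. The main step is a winding number argument for difference quotients, which shows that the gradient is continuous wherever there is no topological obstruction. The method of characteristics then gives the rest.
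\end{abstract}

\section{Introduction}\label{s:intro}

Let $u\colon\Omega\to\R^2$ be a weakly differentiable map on an open set $\Omega\subset\R^2$, such that
\begin{align}\label{eq:diffinc}
Du\in\Pi\qquad\text{a.e. in }\Omega.
\end{align}
Here $\Pi\subset\R^{2\times2}$ is a compact connected embedded $C^2$ curve, possibly with boundary. We fix an arc-length parametrization $\gamma\colon I\to\Pi$, where $I=[a,b]$ or $I=\R/T\Z$, and write $Du=\gamma(\theta)$. We always work with the locally Lipschitz representative of $u$.

Suppose that $\Pi$ has no rank-one connections. If it is also \emph{elliptic}, meaning that $\det\gamma'$ never vanishes, then $u$ is smooth by a theorem of \v{S}ver\'ak \cite{sverak93}. At the other extreme are the \emph{nowhere elliptic} curves, for which $\det\gamma'\equiv0$. One such curve encodes the energy-conserving solutions of Burgers' equation, which are locally Lipschitz \cite{panov94,DLOW04}. Another comes from the Aviles-Giga functional, and allows isolated vortices \cite{LP18,LLP20}.

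A nowhere elliptic curve carries a field of directions
\begin{align*}
\Psi\colon I\to\mathbb{RP}^1,\qquad \Psi(t)=\ker\gamma'(t)=\operatorname{range}\,(\operatorname{cof}\gamma'(t))^T.
\end{align*}
The degree of a loop in $\mathbb{RP}^1$ is the total increment of its angle divided by $2\pi$. Thus $\deg(\Psi)\in\frac12\Z$ is defined when $\Pi$ is closed.

Our purpose is to give a simple proof of the following theorem of Lamy, Lorent and Peng \cite[Theorem~1.3]{LLP24}, which covers both examples.

\begin{thm}\label{t:main}
Assume that there is $c>0$ such that
\begin{align}\label{eq:det4}
|\det(A-A')|\geq c\,|A-A'|^4\qquad\forall A,A'\in\Pi,
\end{align}
and let $u$ solve \eqref{eq:diffinc}. Then $Du$ is locally Lipschitz in the complement of a locally finite set $\Sing\subset\Omega$. This set is empty in each of the following cases:
\begin{itemize}
\item $\det\gamma'$ is not identically zero;
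\item $\Pi$ has a boundary;
\item $\Pi$ is closed and nowhere elliptic, and $|\deg(\Psi)|\notin\{1/2,1\}$.
\end{itemize}
\end{thm}

The proof in \cite{LLP24} uses commutator estimates to derive an infinite family of conservation laws. It then appeals to the classification of zero-energy states of the Aviles-Giga functional \cite{JOP02} and of its unoriented version \cite{GMPS}. Elliptic values are handled with a unique continuation theorem \cite{DPGT} and a quantitative rigidity estimate \cite{LLP23}.

More recently, Lamy and Tione \cite{LT26} obtained $C^1$ regularity outside a locally finite set for $C^1$ curves without rank-one connections, with no assumption like \eqref{eq:det4}. Their work combines a gradient localization theorem with tools from Hamilton-Jacobi equations and scalar conservation laws, and it also relies on \cite{GMPS}.

The proof below needs none of these results. Apart from basic real analysis, it uses the Jordan curve theorem, Peano's existence theorem, and the integral formula \eqref{eq:degree} for the winding number. It also gives the more precise statements which accompany Theorem~\ref{t:main} in \cite{LLP24}, and which we recall next. From now on we assume \eqref{eq:diffinc} and \eqref{eq:det4}, and we define $\Sing$ as the set of discontinuity points of $Du$:
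\begin{align*}
\Sing=\Big\{x\in\Omega\colon \lim_{r\to0}\,\inf_{A\in\R^{2\times2}}\|Du-A\|_{L^\infty(B_r(x))}>0\Big\}.
\end{align*}

\subsection{Elliptic values}

Let $\Pi_{NE}=\gamma(\{\det\gamma'=0\})$ be the non-elliptic part of the curve.

\begin{thm}\label{t:PE}
If $\Omega$ is connected and $Du$ is not constant, then there is a connected component $\Pi'$ of $\Pi_{NE}$ such that $Du\in\Pi'$ a.e.
\end{thm}

\subsection{Nowhere elliptic curves}

\begin{thm}\label{t:NE}
Let $\Pi$ be nowhere elliptic. Then $\Sing$ is locally finite. In $\Omega\setminus\Sing$, the map $Du=\gamma(\theta)$ is locally Lipschitz, and constant along segments directed by $\Psi(\theta)$. Moreover:
\begin{itemize}
\item[(a)] If $\Pi$ has a boundary, or if it is closed and $|\deg(\Psi)|\notin\{1/2,1\}$, then $\Sing=\emptyset$.

\item[(b)] If $|\deg(\Psi)|=1$, then $\Psi$ lifts to a $C^1$ diffeomorphism $\hat\Psi\colon I\to\mathbb S^1$. For any convex $U\subset\Omega$ and $x_0\in U\cap\Sing$, there is $\tau\in\{\pm1\}$ such that
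\begin{align*}
\hat\Psi(\theta(x))=\tau\frac{x-x_0}{|x-x_0|}\qquad\text{for a.e. }x\in U.
\end{align*}

\item[(c)] If $|\deg(\Psi)|=1/2$, then $\Psi$ is a $C^1$ diffeomorphism. Let $B_{2r}(x_0)\subset\Omega$ satisfy $B_{2r}(x_0)\cap\Sing=\{x_0\}$. Then $\Psi(\theta)$ is spanned by $x-x_0$ either in all of $B_r(x_0)\setminus\{x_0\}$, or in a half-disk $B_r(x_0)\cap\{(x-x_0)\cdot\zeta>0\}$ with $\zeta\in\mathbb S^1$. In the second case it is spanned by a Lipschitz unit vector field in the rest of $B_r(x_0)$.
\end{itemize}
\end{thm}

Theorem~\ref{t:main} follows from these two statements. Indeed, we may assume that $\Omega$ is connected and that $Du$ is not constant. The component $\Pi'$ in Theorem~\ref{t:PE} is then a compact connected nowhere elliptic $C^2$ curve satisfying \eqref{eq:det4}, so Theorem~\ref{t:NE} applies to it. It has a boundary unless $\Pi$ is closed and nowhere elliptic, in which case $\Pi'=\Pi$.

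\subsection{Strategy of proof: winding numbers of difference quotients}

The central step is to show that $Du$ can only be discontinuous for a topological reason.

\begin{prop}\label{p:cont}
The set $\Sing$ is locally finite and $u\in C^1(\Omega\setminus\Sing)$. On small circles around a point of $\Sing$, the loop $Du$ is not contractible in $\Pi$. In particular, $\Sing=\emptyset$ if $\Pi$ has a boundary.
\end{prop}

The idea is as follows. For a direction $e$, the difference quotient $w=(u(\cdot+he)-u)/h$ has a Jacobian of constant sign, which vanishes only where $Dw=0$. So if $w$ takes a value inside a disk and not on its boundary, then the boundary values wind around it. On a well-chosen circle, $w$ converges uniformly as $h\to0$ to a loop in the planar curve
\begin{align*}
\Pi e=\{Ae\colon A\in\Pi\}.
\end{align*}
If that loop is contractible in $\Pi e$, it winds around no point, and $w$ must be close to $\Pi e$ in the whole disk. The difference quotients of a blow-up of $u$ then take values exactly in $\Pi e$. This set has zero area, so their Jacobians vanish and the blow-up is affine. A maximum principle turns this into continuity of $Du$. Each singular point therefore contributes at least one to a winding number, and this bounds the number of singular points.

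This argument does not distinguish elliptic from non-elliptic points of $\Pi$. Once $Du$ is known to be continuous with isolated singularities, Theorems~\ref{t:PE} and \ref{t:NE} follow from short local arguments.

\begin{rem}\label{r:credit}
Several ingredients are borrowed, although we prove them all.
\begin{itemize}
\item Lemma~\ref{l:cacc} is \v{S}ver\'ak's estimate \cite{sverak93}, as adapted in \cite{FK12}. It is also the starting point of \cite{LLP24}.

\item Maximum principles for maps with a signed Jacobian are classical \cite{HN59}. The idea of combining a maximum principle with a good choice of circles goes back to Lebesgue, and is applied to degenerate equations in \cite{DSS10,LL24}. Topological arguments for $2\times2$ inclusions appear in \cite{FS08,KS08}.

\item The fact that an affine blow-up forces continuity is proved in far greater generality, by another method, in \cite{LT26}. That paper also exploits a Jacobian with a sign, in the form of a Monge-Amp\`ere measure.

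\item Lemma~\ref{l:char} is a version of Dafermos' computation for continuous solutions of convex conservation laws \cite{dafermos06}. Non-crossing of characteristics is used as in \cite{JOP02,LLP24}, and the two singular patterns in Lemma~\ref{l:sing} are those found in \cite{JOP02,GMPS}.
\end{itemize}
What appears to be new is the direct proof of Proposition~\ref{p:cont}. We use \eqref{eq:det4} in that proof, so we do not recover the results of \cite{LT26}, or \cite[Theorem~1.6(i)]{LLP24}, which hold without it.
\end{rem}

\subsection{Plan of the article}

We select good circles in \S~\ref{s:frac} and prove Proposition~\ref{p:cont} in \S~\ref{s:cont}. Theorems~\ref{t:PE} and \ref{t:NE} are proved in \S~\ref{s:PE} and \S~\ref{s:NE}.

\section{Fractional regularity and good circles}\label{s:frac}

The function $\det(\gamma(s)-\gamma(t))$ is symmetric in $s,t$. It does not vanish on the convex set $\{a\leq s<t\leq b\}$, or $\{s<t<s+T\}$ if $\Pi$ is closed, so it has a constant sign. Replacing $u$ and $\gamma$ by $Ru$ and $R\gamma$, for a reflection $R$, does not change $\theta$, $\Psi$ or $\Sing$. We may therefore assume
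\begin{align}\label{eq:det4+}
\det(A-A')\geq c\,|A-A'|^4\qquad\forall A,A'\in\Pi.
\end{align}
We write $B_r=B_r(0)$ and $x\wedge y=x_1y_2-x_2y_1$. Constants $C$ never depend on $u$.

\begin{lem}\label{l:cacc}
Let $p\geq2$, and let $K\subset\R^{2\times2}$ be a compact set on which $\det(A-A')\geq c|A-A'|^p$ for some $c>0$. If $Du\in K$ a.e. in $B_4$, then
\begin{align*}
\|Du(\cdot+h)-Du\|_{L^p(B_2)}\leq C|h|^{\frac1{p-1}}\qquad\text{for }|h|\leq1.
\end{align*}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:cacc}]
Let $w=u(\cdot+h)-u$, so that $|w|\leq C|h|$ in $B_3$. Let $\chi\in C_c^\infty(B_3;[0,1])$ be equal to $1$ in $B_2$. Since $\int\nabla(\chi^pw_1)\wedge\nabla w_2\,dx=0$, we have
\begin{align*}
c\int\chi^p|Dw|^p\,dx&\leq\int\chi^p\det Dw\,dx\\
&=-\int w_1\,\nabla(\chi^p)\wedge\nabla w_2\,dx\leq C|h|\,\|\chi Dw\|_{L^p}.
\end{align*}
Hence $\|\chi Dw\|_{L^p}^{p-1}\leq C|h|$.
\end{proof}

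For an integer $k\geq0$, the \emph{discrete gradient} $M_k=M_k[u]$ is the locally Lipschitz matrix field with columns
\begin{align*}
M_k(x)e_j=2^k\big(u(x+2^{-k}e_j)-u(x)\big),\qquad j=1,2.
\end{align*}
We call an open disk $B\subset\subset\Omega$ \emph{good} if $M_k$ converges uniformly on $\partial B$ to a loop $M_B\colon\partial B\to\Pi$.

\begin{lem}\label{l:good}
Assume that $B_4\subset\Omega$. For every $k\geq0$ there is $r\in(1,2)$ such that $B_r$ is good and
\begin{align*}
\max_{\partial B_r}|M_l-M_k|\leq C\,2^{-k/12}\qquad\forall l\geq k.
\end{align*}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:good}]
We have $M_le_j=\int_0^1\partial_ju(\cdot+s2^{-l}e_j)\,ds$ a.e., so Lemma~\ref{l:cacc} with $p=4$ gives
\begin{align}\label{eq:Ml}
\|M_l-Du\|_{L^4(B_2)}\leq C\,2^{-l/3},\qquad\|DM_l\|_{L^4(B_2)}\leq C\,2^{2l/3}.
\end{align}
Let $f_l=|M_{l+1}-M_l|^4$. By the fundamental theorem of calculus on circles and H\"older's inequality,
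\begin{align*}
\int_1^2\max_{\partial B_r}f_l\,dr\leq\int_{B_2}(f_l+|\nabla f_l|)\,dx\leq C\big(2^{-4l/3}+2^{-l}\,2^{2l/3}\big)\leq C\,2^{-l/3}.
\end{align*}
Taking fourth roots, using Jensen's inequality and summing, we get
\begin{align*}
\int_1^2\sum_{l\geq k}\max_{\partial B_r}|M_{l+1}-M_l|\,dr\leq C\,2^{-k/12}.
\end{align*}
So the sum is at most $C\,2^{-k/12}$ for a set of radii of positive measure. For these radii the stated bound holds, and $M_l$ converges uniformly on $\partial B_r$. By \eqref{eq:Ml} we also have $M_l\to Du$ a.e. in $B_2$. For almost all of these radii, the continuous limit therefore takes values in $\Pi$.
\end{proof}

Given $x_0\in\Omega$, the rescaled maps $u_n(x)=2^n(u(x_0+2^{-n}x)-u(x_0))$ solve the same differential inclusion, and
\begin{align}\label{eq:scaling}
M_k[u_n](x)=M_{k+n}[u](x_0+2^{-n}x).
\end{align}
Applying Lemma~\ref{l:good} to $u_n$, we see that \emph{every point of $\Omega$ is the center of arbitrarily small good disks}.

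\section{Continuity of the gradient: proof of Proposition~\ref{p:cont}}\label{s:cont}

\subsection{Winding numbers}

Let $\ind(g,y)$ denote the winding number of a planar loop $g$ around a point $y$ outside its image. We recall the standard integral formula for it, see e.g. \cite{FG95}. Let $B$ be a disk and $w\colon\overline B\to\R^2$ a Lipschitz map. Let $G\in C^1_c(\R^2)$ have integral one, and be supported in a closed disk centered at $y$ which does not meet $w(\partial B)$. Then
\begin{align}\label{eq:degree}
\ind(w|_{\partial B},y)=\int_BG(w)\det Dw\,dx.
\end{align}
We apply this to the columns $w=M_ke_j$. Their gradients are positive multiples of differences of elements of $\Pi$, so \eqref{eq:det4+} implies
\begin{align}\label{eq:sign}
\det Dw>0\qquad\text{a.e. in }\{Dw\neq0\}.
\end{align}

\begin{lem}\label{l:omit}
Let $w\colon\overline B\to\R^2$ be Lipschitz and satisfy \eqref{eq:sign}. If $y\notin w(\partial B)$ and $\ind(w|_{\partial B},y)=0$, then $y\notin w(B)$. In particular,
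\begin{align}\label{eq:max}
\max_{\overline B}|w-z|=\max_{\partial B}|w-z|\qquad\forall z\in\R^2.
\end{align}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:omit}]
Take $G\geq0$ with $G(y)>0$ in \eqref{eq:degree}. By \eqref{eq:sign}, we have $Dw=0$ a.e. in $\{G(w)>0\}$. Since $\nabla G=0$ wherever $G=0$, the Lipschitz function $G\circ w$ has zero gradient a.e. It vanishes on $\partial B$, hence everywhere, and so $y\notin w(B)$. This applies to every $y$ with $|y-z|>\max_{\partial B}|w-z|$, which gives \eqref{eq:max}.
\end{proof}

\subsection{Contractible loops enclose no singularity}

\begin{lem}\label{l:contractible}
If $B$ is a good disk and $M_B$ is contractible in $\Pi$, then $B\cap\Sing=\emptyset$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:contractible}]
\emph{Step 1: difference quotients stay close to a curve.}
Let $\e_k=\max_{\partial B}|M_k-M_B|$, so that $\e_k\to0$. Let $j\in\{1,2\}$ and suppose that $\dist(y,\Pi e_j)>\e_k$. The linear homotopy between the loops $M_ke_j|_{\partial B}$ and $M_Be_j$ avoids $y$. The second loop is contractible in $\Pi e_j\subset\R^2\setminus\{y\}$. Hence $\ind(M_ke_j|_{\partial B},y)=0$, and $M_ke_j$ omits $y$ in $B$ by Lemma~\ref{l:omit}. In other words,
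\begin{align}\label{eq:close}
\dist(M_ke_j,\Pi e_j)\leq\e_k\qquad\text{in }B.
\end{align}

\emph{Step 2: blow-ups are linear.}
Let $x_0\in B$ and let $u_n$ be as in \eqref{eq:scaling}. Along a subsequence, $u_n$ converges locally uniformly to a Lipschitz map $u_\infty\colon\R^2\to\R^2$. By Lemma~\ref{l:cacc} and the Kolmogorov-Riesz criterion, $Du_n\to Du_\infty$ in $L^4_{\rm loc}$. Thus $Du_\infty\in\Pi$ a.e., and each map $w=M_k[u_\infty]e_j$ satisfies \eqref{eq:sign}.

By \eqref{eq:scaling} and \eqref{eq:close}, this map $w$ takes all its values in $\Pi e_j$. That set is a $C^1$ image of an interval, so it has zero area. The area formula gives $\det Dw=0$ a.e., and $w$ is constant by \eqref{eq:sign}. So every $M_k[u_\infty]$ is constant. Letting $k\to\infty$, we find that $Du_\infty$ is a constant matrix $A$.

\medskip
\emph{Step 3: the gradients converge uniformly.}
Fix $k$. For large $n$, Lemma~\ref{l:good} provides $r_n\in(1,2)$ such that
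\begin{align*}
\max_{\partial B_{r_n}}|M_l[u_n]-A|\leq\|M_k[u_n]-A\|_{L^\infty(B_2)}+C\,2^{-k/12}\qquad\forall l\geq k.
\end{align*}
We apply \eqref{eq:max} to both columns of $M_l[u_n]$ and let $l\to\infty$. This gives
\begin{align*}
\|Du_n-A\|_{L^\infty(B_1)}\leq2\,\|M_k[u_n]-A\|_{L^\infty(B_2)}+C\,2^{-k/12}.
\end{align*}
Along the subsequence, $M_k[u_n]\to M_k[u_\infty]=A$ uniformly in $B_2$. As $k$ is arbitrary, the left-hand side tends to zero along the subsequence. It is equal to $\|Du-A\|_{L^\infty(B_{2^{-n}}(x_0))}$, so $x_0\notin\Sing$.
\end{proof}

\subsection{Conclusion: counting singular points}

\begin{proof}[Proof of Proposition~\ref{p:cont}]
If $\Pi$ has a boundary, then all loops in $\Pi$ are contractible, and $\Sing=\emptyset$ by Lemma~\ref{l:contractible}.

Suppose that $\Pi$ is closed. By \eqref{eq:det4+}, the map $A\mapsto Ae_1$ is injective on $\Pi$. So $\Pi e_1$ is a Jordan curve, and it has winding number $\pm1$ around an interior point $y$. For a good disk $B$, the integer
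\begin{align*}
d(B)=\ind(M_Be_1,y)
\end{align*}
is, up to sign, the degree of $M_B\colon\partial B\to\Pi$. By Lemma~\ref{l:contractible}, it is nonzero if $B$ meets $\Sing$.

Fix $G\in C^1_c(\R^2)$, nonnegative and of integral one, supported in a closed disk centered at $y$ which does not meet $\Pi e_1$. By \eqref{eq:degree} and the uniform convergence on $\partial B$,
\begin{align*}
d(B)=\int_BG(M_ke_1)\det D(M_ke_1)\,dx\qquad\text{for all large }k.
\end{align*}
The integrand is nonnegative. If a good disk $B$ contains $N$ distinct points of $\Sing$, we surround them with disjoint good disks $B^1,\dots,B^N\subset B$ and obtain
\begin{align*}
N\leq d(B^1)+\dots+d(B^N)\leq d(B).
\end{align*}
Hence $\Sing$ is locally finite.

In both cases $\Omega\setminus\Sing$ is open. By the definition of $\Sing$, the gradient $Du$ has a continuous representative there, so $u\in C^1(\Omega\setminus\Sing)$. If $B$ is a small good disk centered at $x_0\in\Sing$, then $Du|_{\partial B}=M_B$, and this loop is not contractible by Lemma~\ref{l:contractible}. By homotopy, the same is true on all small circles around $x_0$.
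\end{proof}

From now on, $\theta\colon\Omega\setminus\Sing\to I$ is the continuous map such that $Du=\gamma(\theta)$.

\section{Elliptic values: proof of Theorem~\ref{t:PE}}\label{s:PE}

Since $\Omega$ is connected and $\Sing$ is locally finite, $\Omega\setminus\Sing$ is connected. Suppose that $\theta(x_0)=t_0$ for some $x_0\in\Omega\setminus\Sing$, with $\det\gamma'(t_0)\neq0$. We have
\begin{align*}
0<\frac{\det(\gamma(s)-\gamma(t))}{|\gamma(s)-\gamma(t)|^2}\longrightarrow\det\gamma'(t_0)\qquad\text{as }s,t\to t_0,\ s\neq t.
\end{align*}
So a compact neighborhood $K$ of $\gamma(t_0)$ in $\Pi$ satisfies the assumption of Lemma~\ref{l:cacc} with $p=2$. By continuity, $Du\in K$ near $x_0$. After rescaling, the lemma shows that $Du\in W^{1,2}$ near $x_0$. The same holds for $\theta$, because $\gamma$ is locally bi-Lipschitz. The chain rule gives
\begin{align*}
0=\partial_2(\partial_1u)-\partial_1(\partial_2u)=\gamma'(\theta)\,(\partial_2\theta\,e_1-\partial_1\theta\,e_2).
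\end{align*}
The matrix $\gamma'(\theta)$ is invertible near $x_0$, so $\theta$ is constant near $x_0$. Thus $\{\theta=t_0\}$ is open and closed in $\Omega\setminus\Sing$, and $Du$ is constant.

If $Du$ is not constant, the connected set $Du(\Omega\setminus\Sing)$ is therefore contained in $\Pi_{NE}$, and hence in one of its components.\qed

\section{The nowhere elliptic case: proof of Theorem~\ref{t:NE}}\label{s:NE}

In this section $\det\gamma'\equiv0$.

\subsection{The map $\Psi$}

\begin{lem}\label{l:Psi}
Every $t_0\in I$ has a neighborhood in $I$ on which $\gamma'=\lambda\otimes\nu$, where $\lambda,\nu$ are $C^1$ unit vector fields and $\nu'\neq0$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:Psi}]
Let $\nu$ be the normalization of a row of $\gamma'$ which is nonzero at $t_0$, and let $\lambda=\gamma'\nu$. As $\gamma'$ has rank one and norm one, $\gamma'=\lambda\otimes\nu$ and $|\lambda|=1$. For $s<t$ close to $t_0$, expanding the determinant of $\int_s^t\lambda\otimes\nu$ gives
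\begin{align*}
\det(\gamma(t)-\gamma(s))&=\frac12\int_s^t\!\!\int_s^t\big(\lambda(\sigma)\wedge\lambda(\tau)\big)\big(\nu(\sigma)\wedge\nu(\tau)\big)\,d\sigma\,d\tau\\
&\leq(t-s)^4\max_{[s,t]}|\lambda'|\,\max_{[s,t]}|\nu'|.
\end{align*}
Using \eqref{eq:det4+} and letting $s,t\to t_0$, we get $|\lambda'(t_0)|\,|\nu'(t_0)|\geq c$.
\end{proof}

In this notation $\Psi=\nu^\perp=\R\nu'$. The angle of $\Psi$ is therefore $C^1$, with nonvanishing derivative. If $\Pi$ is closed, it follows that $\deg(\Psi)\neq0$. It also follows that $\Psi$ is a $C^1$ diffeomorphism onto $\mathbb{RP}^1$ when $|\deg(\Psi)|=1/2$, and that it lifts to a $C^1$ diffeomorphism onto $\mathbb S^1$ when $|\deg(\Psi)|=1$.

\subsection{Characteristics and Lipschitz regularity}

For $x\in\Omega\setminus\Sing$ we set $\xi(x)=\Psi(\theta(x))$, and we let $L_x=x+\xi(x)$ be the line through $x$ with that direction.

\begin{lem}\label{l:char}
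For every $x\in\Omega\setminus\Sing$, the map $\theta$ is constant on the connected component of $L_x\cap(\Omega\setminus\Sing)$ which contains $x$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:char}]
Let $t_0=\theta(x)$. Take $\lambda,\nu$ as in Lemma~\ref{l:Psi} on an interval $J$, a neighborhood of $t_0$ in $I$, so small that
\begin{align*}
\lambda(s)\cdot\lambda(t)>0,\quad\nu(s)\cdot\nu(t)>0,\quad\nu'(s)\cdot\nu'(t)>0\qquad\forall s,t\in J.
\end{align*}
Near $x$ we have $\theta\in J$, and the $C^1$ function $f=\lambda(t_0)\cdot u$ satisfies
\begin{align*}
\nabla f=P(\theta),\qquad\text{where }P=\gamma^T\lambda(t_0),\quad P'=(\lambda\cdot\lambda(t_0))\,\nu.
\end{align*}
The map $P$ is injective on $J$, since $P'\cdot\nu(t_0)>0$. For $t\in J$, the function $s\mapsto\nu(s)\cdot\nu'(t)$ is increasing and vanishes at $s=t$. So $P'(s)\cdot\nu'(t)$ has the sign of $s-t$, and
\begin{align}\label{eq:convex}
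(P(s)-P(t))\cdot\nu'(t)\geq0\qquad\forall s,t\in J.
\end{align}

The vector field $\nu'(\theta)$ is continuous near $x$. By Peano's theorem, there is a $C^1$ curve $X\colon[-\delta,\delta]\to\R^2$ with $\dot X=\nu'(\theta(X))$ and $X(0)=x$. For all small $h\in\R^2$, \eqref{eq:convex} gives
\begin{align*}
\frac d{d\sigma}\big[f(X+h)-f(X)\big]=\big(P(\theta(X+h))-P(\theta(X))\big)\cdot\nu'(\theta(X))\geq0.
\end{align*}
Take $h=\e e$, divide by $\e>0$ and let $\e\to0$. We find that $e\cdot P(\theta(X))$ is nondecreasing for every $e\in\R^2$. Since $e$ can be replaced by $-e$, the map $P(\theta(X))$ is constant. Hence $\theta(X)\equiv t_0$ and $X(\sigma)=x+\sigma\nu'(t_0)$.

So $\theta=t_0$ on a neighborhood of $x$ in $L_x$. The same argument applies at any point of $L_x$ where $\theta=t_0$. The set of these points is thus open and closed in $L_x\cap(\Omega\setminus\Sing)$.
\end{proof}

Let $x,y\in B_r(x_0)\cap(\Omega\setminus\Sing)$, and suppose that $L_x$ and $L_y$ are equal or do not meet in $B_{2r}(x_0)$. Then the angle $\alpha\in[0,\pi/2]$ between $\xi(x)$ and $\xi(y)$ satisfies
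\begin{align}\label{eq:angle}
\sin\alpha\leq|x-y|/r.
\end{align}
Indeed, if $\alpha\neq0$, the lines meet at a point $z$ with $|z-x|\geq r$, and $|x-y|\geq\dist(x,L_y)=|z-x|\sin\alpha$.

If $B_{2r}(x_0)\subset\Omega\setminus\Sing$, this applies to all $x,y\in B_r(x_0)$: by Lemma~\ref{l:char}, if $L_x$ and $L_y$ meet at $z\in B_{2r}(x_0)$, then both are equal to $L_z$. So $\xi=\Psi(\theta)$ is locally Lipschitz in $\Omega\setminus\Sing$. Since $\theta$ is continuous and $\Psi$ is locally bi-Lipschitz, $\theta$ and $Du$ are locally Lipschitz there too. Together with Proposition~\ref{p:cont}, this proves the first assertions of Theorem~\ref{t:NE}, and part (a) for curves with boundary.

\subsection{Structure of singularities}

It remains to study a singular point $x_0$ when $\Pi$ is closed. We take $x_0=0$ and fix a disk $B=B_{2r}\subset\Omega$ with $B\cap\Sing=\{0\}$. By Proposition~\ref{p:cont}, the map $\theta$ has a degree $d\in\Z\setminus\{0\}$ on small circles around $0$. On these circles, therefore,
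\begin{align}\label{eq:degxi}
\deg(\xi)=d\,\deg(\Psi)\neq0.
\end{align}
In particular, $\xi$ has no limit at $0$. We call a point $x\in B\setminus\{0\}$ \emph{radial} if $\xi(x)=\R x$.

\begin{lem}\label{l:sing}
One of the following holds.
\begin{itemize}
\item[(i)] All points of $B\setminus\{0\}$ are radial, and $\deg(\xi)=1$.
\item[(ii)] There is an open half-disk $H$ of $B$ such that $\xi$ is Lipschitz in $(\overline H\cap B_r)\setminus\{0\}$ and all points of $-H$ are radial. In that case $\deg(\xi)=1/2$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:sing}]
We use two consequences of Lemma~\ref{l:char}. If $x$ is radial, so is the whole open radius of $B$ through $x$. If $x$ is not radial, then the chord $L_x\cap B$ avoids $0$, the map $\xi$ is constant on it, and none of its points is radial.

If all points close to $0$ are radial, then (i) holds. Otherwise there are non-radial points $x_n\to0$, and we may assume that $\xi(x_n)$ converges to a line $L$ through $0$. Every point of $(L\cap B)\setminus\{0\}$ is a limit of points on the chords $L_{x_n}\cap B$, so it is radial by continuity of $\xi$. These chords therefore avoid $L$. Along a subsequence, they all lie in the same component $H$ of $B\setminus L$.

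No point $x\in H$ is radial. Indeed, $\R x$ is transverse to $L$, so for large $n$ it meets $L_{x_n}$ at a point close to $0$. That point is not radial. It belongs to $H$, and hence to the radius through $x$.

Consider the lines $L_x$ for $x\in(\overline H\cap B)\setminus\{0\}$. On each of them $\xi$ is constant within $B\setminus\{0\}$, and $L$ is the only one which contains $0$. So no two distinct ones meet in $B$. By \eqref{eq:angle}, $\xi$ is Lipschitz in $(\overline H\cap B_r)\setminus\{0\}$. In particular $\xi(x)\to L$ as $x\to0$ in $\overline H$.

Suppose that non-radial points of $-H$ also accumulate at $0$, and repeat the argument with them. The new limit line consists of radial points in $B\setminus\{0\}$, so it avoids $H$ and is equal to $L$. We then get $\xi(x)\to L$ as $x\to0$ in $-H$ as well, which is impossible since $\xi$ has no limit at $0$. So the points of $-H$ close to $0$ are radial, and hence all points of $-H$ are radial.

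Finally, follow $\xi$ around a small circle. Its angle increases by $\pi$ along the half in $-H$. Along the other half, $\xi$ starts at $L$, stays close to $L$ and returns to $L$. Thus $\deg(\xi)=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:NE} completed]
If there is a singular point, then \eqref{eq:degxi} and Lemma~\ref{l:sing} give $d\,\deg(\Psi)\in\{1/2,1\}$. As $d\in\Z$ and $\deg(\Psi)\in\frac12\Z$, this forces $|\deg(\Psi)|\in\{1/2,1\}$. This proves (a).

Part (c) is Lemma~\ref{l:sing}. In case (ii), the Lipschitz line field $\xi$ extends to the convex set $\overline H\cap B_r$, where it lifts to a Lipschitz unit vector field.

If $|\deg(\Psi)|=1$, then $\deg(\xi)$ is an integer, so we are in case (i). By continuity, $\hat\Psi(\theta(x))=\tau x/|x|$ in $B\setminus\{0\}$ for a fixed sign $\tau$. Let $U\subset\Omega$ be convex and contain $0$. Since $\Sing$ is countable, the segment $(0,x]$ lies in $\Omega\setminus\Sing$ for a.e. $x\in U$. Its points near $0$ are radial, so $\theta$ is constant on it by Lemma~\ref{l:char}. The formula therefore holds at $x$, and (b) is proved.
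\end{proof}

\end{document}
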